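# The Diversity-Multiplexing Tradeoff of Arbitrary Half-Duplex Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal diversity-multiplexing tradeoff (DMT) is determined for every quasi-static, Rayleigh faded network in which one source reaches one destination with the help of dynamically scheduled half-duplex relays. The number of relays, the topology, the antenna numbers and the link strengths are arbitrary. With $N$ relays, the DMT is the minimum, over $N$ real variables, of the value of a linear program, and a finite algorithm computes the entire curve. The main tool is the joint small-ball exponent of all minors of the channel matrix, which is shown to be the support function of one rational polytope. The DMT is also found exactly at every block length $T\ge E/r$, where $E$ is the number of fading coefficients and $r$ the multiplexing gain. It approaches its limit at rate $O(1/T)$. This order is sharp, and on some three-node channels no finite block length attains the limit. Finally, the DMT of every network is shown to equal the outage exponent of a linear deterministic network over a suitable finite field.

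## I. Introduction

Relays protect a transmission against slow fading by providing additional paths. A half-duplex (HD) relay cannot listen while it transmits, so this protection may cost rate. The DMT of Zheng and Tse [2] has been the standard measure of that cost since the early work on cooperative diversity [3], [4].

For one multi-antenna relay, Yuksel and Erkip [5] proved that compress-and-forward is DMT optimal, and Lévêque, Vignat and Yuksel [6] evaluated the tradeoff under a static schedule. Karmakar and Varanasi [1] then found the DMT of the three-node channel with a channel-dependent schedule, for all antenna numbers. They concluded with two problems: to characterize the DMT with multiple relays, and to find DMT-optimal schemes of finite block length.

The first problem has been solved for particular networks. Examples are non-interfering single-antenna relays [8], certain multi-hop and parallel-path networks [9], [10], and small networks with local channel state information (CSI) [11]. On the second problem, Kumar and Caire [12] found the finite-length DMT of the dynamic decode-and-forward protocol.

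For a general network, the quantize-map-and-forward (QMF) theorem of Avestimehr, Diggavi and Tse [7] identifies the DMT with the outage exponent of the cut-set bound, but it does not evaluate that exponent. Outage of an HD network is a joint event for many overlapping submatrices of one random matrix. One relay gives three such submatrices, and [1] obtains their joint eigenvalue law from unitary invariance and conditional independence. Both properties are lost in general. The matching formula for typical channel realizations [13] does not help either, because outage can be caused by cancellation inside determinants.

We work with minors in place of eigenvalues. A theorem of Berndtsson [14] implies that the probability that all minors are small is log-concave in the logarithms of the thresholds. Consequently the Chernoff bound based on negative moments has the right exponent. The orders of the finite negative moments form a rational polytope, and this polytope contains all the information about the fading that the DMT needs. The results are as follows.

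- The DMT of every network is a minimum of linear programs, indexed by one number in $[0,1]$ per relay (Theorems 2 and 3).
- The DMT is a computable semialgebraic function of the multiplexing gain and the link strengths. Strengthening a link never lowers it (Corollary 1).
- The exact DMT at each block length $T\ge E/r$ is achieved by a one-shot QMF code (Theorem 2). The second problem of [1] has a negative answer in general: already on the $(1,2,1)$ channel, every finite block length is strictly suboptimal on an interval of multiplexing gains (Theorem 4).
- A finite-field deterministic model predicts the DMT of every network exactly (Theorem 5).

The polytope is an LCT polytope in the sense of Libgober and Mustață [15]. Berndtsson's theorem was applied to log-concavity of volumes by Cordero-Erausquin [16], and Xu and Zhuang [17] proved a related algebraic convexity statement for log canonical thresholds. To our knowledge these tools have not been used for relay networks.

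As in [1], the schedule may depend on all channel gains. Our characterization is finite and exact, but it is not a closed form in the antenna numbers, and we do not claim that the algorithm is efficient.

Section II gives the model and the law of the minors. Section III derives the DMT. Section IV treats the loss due to finite block length, Section V treats the deterministic model, and Section VI concludes. Longer proofs are in the appendices.

**Notations.** We write $x^+=\max\{x,0\}$, $x\wedge y=\min\{x,y\}$ and $[N]=\{1,\dots,N\}$. These operations and all inequalities act on vectors componentwise. The relation $a\doteq\rho^{-d}$ means $\log a/\log\rho\to-d$ as $\rho\to\infty$, and $\dot\le$, $\dot\ge$ are its one-sided versions.

## II. System model and preliminaries

The network consists of a source $S$, a destination $D$ and relays $1,\dots,N$. They have $K$ antennas in total. The $K\times K$ matrix of gains between antennas is constant over a codeword and equals

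$$H=\sum_{e=1}^E g_eM_e,\qquad g_e=\rho^{-(1-\eta_e)/2}h_e. \tag{1}$$

Here the $h_e$ are i.i.d. $\mathcal{CN}(0,1)$, the $M_e$ are fixed integer matrices, and $\eta_e\in[0,1]$.

If each $M_e$ has a single nonzero entry, (1) describes independent links on an arbitrary topology, and link $e$ has SNR of order $\rho^{\eta_e}$. Other choices describe reciprocal or correlated links. The model of [1] is the case of independent links with $N=1$ and all $\eta_e=1$.

In each slot the source transmits, the destination listens, and each relay does one of the two. The *state* is the set $s\subseteq[N]$ of transmitting relays. A listening node $v$ receives

$$Y_v[t]=\sum_{u\in\{S\}\cup s}H_{vu}X_u[t]+Z_v[t],$$

where the noise entries are i.i.d. $\mathcal{CN}(0,1)$.

A code of block length $T$ and multiplexing gain $r>0$ has $\lceil\rho^{rT}\rceil$ equiprobable messages. Every node may know $H$. A relay may choose both its mode and its signal as functions of $H$ and its past observations. For every $H$, each node has expected total energy at most $T\rho$.

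Let $P_e^*(\rho,r,T)$ be the infimum of the error probability, averaged over $H$, among these codes. The tradeoffs are defined by

$$P_e^*(\rho,r,T)\doteq\rho^{-d_T^*(r)},\qquad \inf_TP_e^*(\rho,r,T)\doteq\rho^{-d^*(r)}.$$

When only an upper bound on $d_T^*$ is asserted, it refers to the upper limit.

### A. Cuts and minors

For $\Omega\subseteq\Omega'\subseteq[N]$, let $H_{\Omega,\Omega',s}$ be the following submatrix of $H$. Its columns belong to $S$ and the relays in $\Omega\cap s$. Its rows belong to $D$ and the relays outside $\Omega'\cup s$.

Let $\mathcal M$ be the collection of minors of these submatrices, of positive order, that are not identically zero as polynomials in $g$. A minor $\Delta\in\mathcal M$ is homogeneous, and its degree $|\Delta|\le K$ is its order. Define the random vector $\alpha\in\mathbb R^{\mathcal M}$ by

$$|\Delta(g)|^2=\rho^{-\alpha_\Delta}.$$

For $\omega\in\mathbb R^{\mathcal M}$, put

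$$f_{\Omega,\Omega',s}(\omega)=\max_{\Delta}\,(|\Delta|-\omega_\Delta)^+,$$

where $\Delta\in\mathcal M$ runs over the minors of $H_{\Omega,\Omega',s}$ and an empty maximum is zero. The Cauchy–Binet formula gives

$$\rho^{f_{\Omega,\Omega',s}(\alpha)}\le\det\big(I+\rho H_{\Omega,\Omega',s}H_{\Omega,\Omega',s}^\dagger\big)\le2^K\rho^{f_{\Omega,\Omega',s}(\alpha)}. \tag{2}$$

Write $f_{\Omega,s}=f_{\Omega,\Omega,s}$. The cut-set function and its time-expanded version are

$$C(\omega)=\max_\lambda\min_{\Omega\subseteq[N]}\sum_s\lambda_sf_{\Omega,s}(\omega), \tag{3}$$

$$C_T(\omega)=\frac1T\max_{s_1,\dots,s_T}\ \min_{\emptyset=\Omega_1\subseteq\dots\subseteq\Omega_{T+1}}\ \sum_{t=1}^Tf_{\Omega_t,\Omega_{t+1},s_t}(\omega), \tag{4}$$

where $\lambda$ ranges over probability distributions on states. One may think of $\Omega_t$ as the set of relays that the message has reached before slot $t$.

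**Lemma 1.** *We have $C_T\le C$. For $\omega\ge0$ we also have $C_T(\omega)\ge C(\omega)-c_1/T$, where $c_1=(N+1)K2^{N+3}$.*

*Proof.* See Appendix A. ∎

### B. Joint distribution of all the minors

List the polynomials $g_1,\dots,g_E$ and the members of $\mathcal M$ as $P_1,\dots,P_n$.

**Definition 1.** The *moment polytope* $\mathcal P$ is the closure of the set of vectors $w=(u,v)\ge0$ for which

$$\prod_i|P_i(g)|^{-2w_i}=\prod_e|g_e|^{-2u_e}\prod_{\Delta\in\mathcal M}|\Delta(g)|^{-2v_\Delta} \tag{5}$$

is Lebesgue integrable near the origin of $\mathbb C^E$.

By homogeneity, this is equivalent to integrability on every bounded set. The set $\mathcal P$ does not depend on $r$, $T$ or the link strengths.

We use resolution of singularities [18], which is constructive [19]. It provides a smooth variety $\mathcal X$ and a proper map $\pi:\mathcal X\to\mathbb C^E$ that is an isomorphism outside the zero set of $\prod_iP_i$. The preimage of that zero set is a finite union of smooth hypersurfaces $\Gamma_j$. Near a point that lies on exactly the $\Gamma_j$ with $j\in\sigma$, there are coordinates $x$ in which $\Gamma_j=\{x_j=0\}$ and

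$$P_i\circ\pi=\text{unit}\cdot\prod_{j\in\sigma}x_j^{b_{ji}},\qquad \det d\pi=\text{unit}\cdot\prod_{j\in\sigma}x_j^{a_j-1}. \tag{6}$$

Here $a_j\ge1$ and $b_{ji}\ge0$ are integers, and a unit is a nonvanishing regular function. Changing variables in the integral of (5) gives the standard description [15]

$$\mathcal P=\Big\{w\ge0:\ \sum_ib_{ji}w_i\le a_j\ \text{ for all }j\Big\}. \tag{7}$$

Integration in a single variable shows that $w_i\le1$ on $\mathcal P$, so $\mathcal P$ is a rational polytope. Integration along rays shows that $\sum_iw_i\deg P_i\le E$. In particular,

$$0\le u_e\le1,\qquad\sum_\Delta|\Delta|\,v_\Delta\le E\qquad\text{for }(u,v)\in\mathcal P. \tag{8}$$

Negative moments give upper bounds on probabilities. The next lemma is the reason these bounds are tight.

**Lemma 2.** *The function $\Phi(c)=-\ln\Pr\{|P_i(h)|^2\le e^{-c_i}\text{ for all }i\}$ is convex on $\mathbb R^n$.*

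*Proof.* Berndtsson's theorem [14] states the following. If $\varphi(\zeta,h)$ is plurisubharmonic on $\mathbb C^n\times\mathbb C^E$ and $\varphi(\zeta,e^{\mathrm i\theta}h)=\varphi(\zeta,h)$ for all real $\theta$, then $-\ln\int e^{-\varphi(\zeta,h)}dh$ is plurisubharmonic in $\zeta$.

Apply it, for $k>0$, to

$$\varphi_k(\zeta,h)=\|h\|^2+k\sum_i\big(\ln|P_i(h)|^2+\operatorname{Re}\zeta_i\big)^+.$$

This function is continuous and plurisubharmonic. It has the required invariance because each $P_i$ is homogeneous. The resulting function of $\zeta$ depends only on $c=\operatorname{Re}\zeta$, so it is convex in $c$. As $k\to\infty$, it tends to $\Phi(c)$ plus a constant, by dominated convergence. ∎

Define the convex, nondecreasing, piecewise linear function

$$F(\omega)=\max_{(u,v)\in\mathcal P}\Big[\sum_\Delta v_\Delta\omega_\Delta-\sum_e(1-u_e)(1-\eta_e)\Big]. \tag{9}$$

The following theorem takes the place of the law of three correlated Wishart matrices in [1].

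**Theorem 1.** *For every $\omega\in\mathbb R^{\mathcal M}$,*

$$\Pr\{\alpha\ge\omega\}\doteq\rho^{-F(\omega^+)}.$$

*Proof.* See Appendix B. ∎

**Example 1.** Consider a $2\times2$ block with independent entries. Let $w_e$ be the total weight in (5) of entry $e$, and let $v$ be the weight of the determinant $\Delta$. For $v<1$, the average of $|\Delta(g)|^{-2v}$ over a product of dyadic annuli is of order $\max\{|g_{11}g_{22}|,|g_{12}g_{21}|\}^{-2v}$. Summing over the annuli gives the constraints

$$w_e\le1,\qquad v\le1,\qquad w_e+w_{e'}+v\le2,$$

where $e\ne e'$ share a row or a column. The constraint $v\le1$ expresses cancellation between the two terms of the determinant.

Call a function $G:\mathbb R^{\mathcal M}\to[0,\infty)$ *admissible* if it is nonincreasing, is $1$-Lipschitz in the maximum norm, satisfies $G(\omega)=G(\omega\wedge K)$, and obeys

$$G\big((\omega_\Delta+\epsilon|\Delta|)_\Delta\big)\le(1-\epsilon)G(\omega)\qquad(\omega\ge0,\ 0\le\epsilon\le1). \tag{10}$$

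Each $f_{\Omega,\Omega',s}$ is admissible. Averages, minima and maxima preserve admissibility, so $C$ and $C_T$ are admissible. For admissible $G$, put

$$d_G(r)=\min\{F(\omega):\ \omega\ge0,\ G(\omega)\le r\}. \tag{11}$$

The feasible set is nonempty by (10) with $\epsilon=1$. The minimum is attained because $\omega$ may be restricted to $[0,K]^{\mathcal M}$.

**Lemma 3.** *Let $G$ be admissible and $r>0$.*

1. *For $r'>r$, we have $0\le d_G(r)-d_G(r')\le E(r'-r)/r'$.*
2. *$\Pr\{G(\alpha)\le r\}\ \dot\ge\ \rho^{-d_G(r)}$.*
3. *For every $\Lambda\ge E/r$, we have $\mathbb E\,\rho^{-\Lambda(G(\alpha)-r)^+}\doteq\rho^{-d_G(r)}$.*

*Proof.* See Appendix C. ∎

## III. DMT of the half-duplex relay network

The two coding bounds below hold for each channel realization. They are combined with Lemma 3 in Subsection C.

### A. An upper bound on the DMT

The first bound is uniform in the block length. It also covers protocols whose states depend on the message or the noise.

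**Lemma 4.** *Let $c_0=2^{N+K}e^{4(N+1)}$. Every code of block length $T$ satisfies, for almost every $H$,*

$$\Pr\{\text{correct decoding}\mid H\}\le\frac14+\big(c_0\,\rho^{\,C_T(\alpha)-r}\big)^T.$$

*Proof.* See Appendix D. ∎

### B. A lower bound on the DMT via one-shot QMF

We use the QMF idea of [7] within a single block of $T$ slots, with no outer code.

*Schedule.* The relays follow a state sequence that attains the maximum in $C_T(\alpha)$.

*Encoding.* Each listening node rounds its observation to the nearest vector of Gaussian integers. The *history* of a node is the sequence of its earlier rounded observations, with a blank for each slot in which it transmitted. The source has one transmit vector for each slot and message. Each relay has one transmit vector for each slot and possible history. All entries of all these vectors are drawn independently and uniformly from the disc of radius $\sqrt{\rho/K}$, so the power constraint always holds.

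*Decoding.* The destination knows $H$. It looks for the unique message that explains its rounded observations when every rounded observation in the network may be perturbed by at most $\ln\rho+2$ per antenna.

The source uses no CSI, and each relay needs only its own $T$ listen/transmit decisions.

**Lemma 5.** *For fixed $T$ there is a constant $c_2$ such that, for all large $\rho$ and almost every $H$, the error probability averaged over this ensemble is at most*

$$KTe^{-(\ln\rho)^2}+(\ln\rho)^{c_2}\rho^{-T(C_T(\alpha)-r)^+}.$$

*Proof.* See Appendix E. ∎

### C. The DMT as the value of an optimization problem

**Theorem 2.** *For every network and every $r>0$,*

$$d^*(r)=\min\{F(\omega):\ \omega\ge0,\ C(\omega)\le r\}. \tag{12}$$

*For every block length $T$,*

$$d_T^*(r)\le\min\{F(\omega):\ \omega\ge0,\ C_T(\omega)\le r\}. \tag{13}$$

*If $T\ge E/r$, then equality holds in (13), and*

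$$0\le d^*(r)-d_T^*(r)\le\frac{c_1E}{rT}. \tag{14}$$

*Proof.* Fix $\epsilon\in(0,r)$ and take $\rho$ so large that $c_0\rho^{-\epsilon}\le1/4$. By Lemmas 4 and 1, simultaneously for all $T$,

$$P_e^*(\rho,r,T)\ge\tfrac12\Pr\{C_T(\alpha)\le r-\epsilon\}\ge\tfrac12\Pr\{C(\alpha)\le r-\epsilon\}.$$

Apply part 2 of Lemma 3, and let $\epsilon\to0$ using part 1. This gives $d_T^*(r)\le d_{C_T}(r)$ and $d^*(r)\le d_C(r)$.

Now let $T\ge E/r$. Average Lemma 5 over $H$ and apply part 3 of Lemma 3 with $\Lambda=T$. The ensemble, and hence some code in it, has error probability $\dot\le\ \rho^{-d_{C_T}(r)}$. Thus (13) is an equality.

Finally, Lemma 1 and part 1 of Lemma 3 give

$$d_{C_T}(r)\ge d_C(r+c_1/T)\ge d_C(r)-\frac{c_1E}{rT}.$$

Letting $T\to\infty$ proves (12), and (14) follows. ∎

Problem (12) is not convex, but its nonconvex part can be confined to one variable per relay. For $y\in[0,1]^N$, let $\mu_y$ be the distribution of the set $\{k\in[N]:y_k>\tau\}$, where $\tau$ is uniform on $[0,1]$. It is supported on at most $N+1$ nested cuts.

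**Theorem 3.** *The DMT is*

$$d^*(r)=\min_{y\in[0,1]^N}\mathrm{LP}(y,r),$$

*where $\mathrm{LP}(y,r)$ is the least $d$ for which there exist $\omega_\Delta\ge0$ and $\phi_{\Omega,s}\ge0$ with*

$$
\begin{aligned}
d&\ge\sum_\Delta v_\Delta\omega_\Delta-\sum_e(1-u_e)(1-\eta_e)&&\text{for each vertex }(u,v)\text{ of }\mathcal P,\\
\phi_{\Omega,s}&\ge|\Delta|-\omega_\Delta&&\text{for each minor }\Delta\in\mathcal M\text{ of }H_{\Omega,\Omega,s},\\
r&\ge\sum_\Omega\mu_y(\Omega)\,\phi_{\Omega,s}&&\text{for each state }s.
\end{aligned}
$$

*Proof.* We use the Lovász extension, as Cardone, Tuninetti and Knopp [22] did to simplify HD schedules. The claimed value is $d_{\widetilde C}(r)$ for the admissible function

$$\widetilde C(\omega)=\min_y\max_s\sum_\Omega\mu_y(\Omega)f_{\Omega,s}(\omega).$$

Fix $H$ and put $I_s(\Omega)=\log_\rho\det(I+\rho H_{\Omega,\Omega,s}H_{\Omega,\Omega,s}^\dagger)$. This is the mutual information across a cut with independent inputs and independent noises, so it is submodular in $\Omega$ [20]. Among all distributions on sets with inclusion probabilities $y$, the distribution $\mu_y$ minimizes the expectation of every submodular function [21]. Together with the minimax theorem, this gives

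$$\max_\lambda\min_\Omega\sum_s\lambda_sI_s(\Omega)=\min_\mu\max_s\sum_\Omega\mu(\Omega)I_s(\Omega)=\min_y\max_s\sum_\Omega\mu_y(\Omega)I_s(\Omega).$$

By (2), $|C(\alpha)-\widetilde C(\alpha)|\le K/\log_2\rho$ almost surely. Part 3 of Lemma 3, applied to both functions, gives $d_C=d_{\widetilde C}$. ∎

**Corollary 1.**

1. *The DMT $d^*$ is a semialgebraic function of $(r,\eta)$, and an algorithm produces a description of its graph from the network. For fixed $\eta$, the curve consists of finitely many algebraic arcs.*
2. *On $r\ge E/T$, the function $d_T^*$ is piecewise linear in $(r,\eta)$ with rational coefficients.*
3. *Increasing one exponent $\eta_e$ by $\epsilon$ increases $d^*(r)$ by an amount between $0$ and $\epsilon$.*

*Proof.* Constructive resolution computes (7). Equation (12) then defines the graph of $d^*$ by a first-order formula over the reals with rational coefficients, and quantifier elimination [23] proves part 1.

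The set $\{(\omega,r):C_T(\omega)\le r\}$ is a finite union of rational polyhedra. So (13) is the minimum of finitely many linear programs in which $(r,\eta)$ enters only the right-hand sides. This proves part 2.

Part 3 follows from (9), since $0\le1-u_e\le1$ by (8). ∎

**Remark 1.** Part 3 has no counterpart for a fixed realization. Increasing one gain can make a cut matrix singular and reduce the instantaneous capacity.

## IV. The loss due to finite block length

The order $1/T$ in (14) cannot be improved, even with one relay. Consider the $(1,k,1)$ channel of [1]. It has a single-antenna source and destination, a $k$-antenna relay, and i.i.d. links of equal strength.

**Theorem 4.** *Let $k\ge2$ and $1/(k+1)\le r<1/2$. On the $(1,k,1)$ channel,*

$$d_T^*(r)<d^*(r)\qquad\text{for every finite }T.$$

*For all sufficiently large $T$ such that $rT$ is an integer,*

$$d^*(r)-d_T^*(r)\ge\frac{kr}{(1-r)^2\,T}.$$

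*Proof.* By [1, Theorem 6], $d^*(r)=1+k\big(1-\frac r{1-r}\big)$ in this range.

All cut matrices of this channel are vectors. Hence $\mathcal M$ consists of the $2k+1$ gains, and $F(\omega)=\sum_\Delta\omega_\Delta$ for $\omega\ge0$. Put $j_0=\lfloor rT\rfloor$ and

$$\beta=\min\Big\{1,\ \frac{rT}{T-j_0-1}\Big\},$$

with $\beta=1$ if the denominator vanishes. Let $\omega$ equal $1$ on the direct link, $0$ on the source–relay links, and $1-\beta$ on the relay–destination links.

Take any schedule with $j$ listening slots. In (4), the cut sequence that never contains the relay has value $j$. The sequence that contains it from slot 2 onward has value at most $(T-j)\beta$. The first value is at most $rT$ if $j\le j_0$, and the second is at most $rT$ if $j>j_0$. Thus $C_T(\omega)\le r$, and (13) gives $d_T^*(r)\le1+k(1-\beta)$. Therefore

$$d^*(r)-d_T^*(r)\ge k\Big(\beta-\frac r{1-r}\Big).$$

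The right side is positive because $j_0+1>rT$ and $r<1/2$. If $rT$ is an integer and $T$ is large, then $\beta=r/(1-r-1/T)$, which gives the second claim. ∎

**Remark 2.** A loss due to finitely many switching times was found for dynamic decode-and-forward in [12]. Theorem 4 applies to all protocols, even when every node knows the channel.

## V. Exactness of a deterministic model

Linear deterministic models [7] are often used to predict high-SNR behavior. We use the lower triangular version, introduced by Niesen and Maddah-Ali [24], with $\ell$ signal levels over a finite field $\mathbb F_q$.

Each antenna sends or receives an element of $\mathbb F_q[z]/(z^\ell)$, and there is no noise. The channel matrix is $\sum_eg_eM_e$. The $g_e$ are independent, and $g_e$ is uniform on the multiples of $z^{\lceil(1-\eta_e)\ell\rceil}$. Let $C_\ell^{\rm det}$ be the right side of (3) with $f_{\Omega,s}$ replaced by $\ell^{-1}$ times the $\mathbb F_q$-rank of the linear map $H_{\Omega,\Omega,s}$.

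**Theorem 5.** *For every network there is an integer $m\ge1$ with the following property. If $p$ is a sufficiently large prime and $q=p^m$, then for all $\eta$ and all $r>0$,*

$$\lim_{\ell\to\infty}-\frac1\ell\log_q\Pr\{C_\ell^{\rm det}\le r\}=d^*(r).$$

*Proof.* See Appendix F. ∎

Thus the DMT can also be obtained by counting rank-deficient matrices over a finite field. This parallels the description of log canonical thresholds by truncated power series in [26].

## VI. Conclusion

The DMT of a single-source, single-destination half-duplex Rayleigh network is governed by one rational polytope, which records the finite negative moments of the minors of its channel matrix. The polytope yields the tradeoff for every topology and all link strengths, both without a delay constraint and at each block length $T\ge E/r$. This settles the two problems raised in [1], the second in the sense that the best finite-length tradeoff is identified and can fall strictly short of $d^*$.

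For $T<E/r$ we have proved only the upper bound (13). The computational complexity of the DMT and combinatorial descriptions of $\mathcal P$ for families of networks are left open.

## Appendix A. Proof of Lemma 1

Given a state sequence, let $\lambda$ be its empirical distribution and let $\Omega$ minimize $\sum_s\lambda_sf_{\Omega,s}$. Take $\Omega_t=\Omega$ for $t\ge2$. Since $f_{\emptyset,\Omega,s}\le f_{\Omega,s}$, the sum in (4) is at most $TC$. Hence $C_T\le C$.

For the lower bound, let $\lambda$ attain (3). Let $n_s(t)$ count the uses of state $s$ in the first $t$ slots. In slot $t$, choose a state that maximizes $t\lambda_s-n_s(t-1)$. These numbers sum to $1$, so the largest is positive. By induction, $t\lambda_s-n_s(t)>-1$ for all $s$ and $t$. As these differences sum to zero,

$$\sum_s|t\lambda_s-n_s(t)|\le2^{N+1}.$$

Fix a nested cut sequence. At most $N$ slots have $\Omega_t\ne\Omega_{t+1}$. The remaining slots form at most $N+1$ intervals, and the cut is constant on each. For $\omega\ge0$ every $f$ lies in $[0,K]$. An interval of length $k$ therefore contributes at least $kC-K2^{N+2}$. The total is at least

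$$(T-N)C-(N+1)K2^{N+2}\ge TC-c_1.\qquad∎$$

## Appendix B. Proof of Theorem 1

Put $J(c)=\max_{w\in\mathcal P}\langle w,c\rangle$. Choose $\kappa\ge1$ such that $|P_i(g)|\le1$ for all $i$ whenever $\|g\|_\infty\le1/\kappa$.

**Step 1: Existence of an exponent.** By homogeneity, the event defining $\Phi(c)$ contains the polydisc of radius $\kappa^{-1}e^{-\|c\|_\infty/2}$. Thus $0\le\Phi(c)\le E\|c\|_\infty+O(1)$. By Lemma 2, the limit

$$\widehat J(c)=\lim_{L\to\infty}\Phi(Lc)/L$$

exists and is finite. It is convex, nondecreasing and positively homogeneous. Pointwise convergence of finite convex functions is locally uniform, so

$$\Phi(c)=\widehat J(c)+o(\|c\|)\qquad\text{as }\|c\|\to\infty. \tag{15}$$

**Step 2: $\widehat J(c)=J(c)$ for $c\ge0$.** The set $U=\{g:|P_i(g)|\le1\text{ for all }i\}$ is a neighborhood of the origin inside the unit polydisc. On $U$, Gaussian and Lebesgue measure agree up to constant factors.

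If (5) is integrable, Markov's inequality gives $e^{-\Phi(c)}\le\mathrm{const}\cdot e^{-\langle w,c\rangle}$ for all $c\ge0$. Hence $\widehat J\ge J$ on this orthant. By (7), $\mathcal P$ contains a vector with all entries equal to some $\epsilon_0>0$. So $\widehat J(c)\ge\epsilon_0\|c\|_1$ for $c\ge0$.

For the reverse inequality, fix $c\ge0$ and let $w$ be a subgradient of $\widehat J$ at $c$. Monotonicity gives $w\ge0$. Homogeneity gives $\langle w,c\rangle=\widehat J(c)$ and $\langle w,\cdot\rangle\le\widehat J$.

Up to a null set, $U$ is the union of the cells

$$\{g:\ e^{-k_i-1}<|P_i(g)|^2\le e^{-k_i}\text{ for all }i\},\qquad k\in\mathbb Z_{\ge0}^n.$$

For $0<\theta<1$, it follows from (15) that

$$\int_U\prod_i|P_i|^{-2\theta w_i}\le\mathrm{const}\sum_ke^{\theta\langle w,k\rangle-\Phi(k)}\le\mathrm{const}\sum_ke^{-(1-\theta)\epsilon_0\|k\|_1+o(\|k\|)}<\infty.$$

Therefore $w\in\mathcal P$, and $\widehat J(c)=\langle w,c\rangle\le J(c)$.

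**Step 3: Link strengths.** Put $\gamma_e=1-\eta_e$, $\bar\gamma=\sum_e\gamma_e$ and $c=(\gamma,\omega^+)$. Let

$$W=\{g:\ |P_i(g)|^2\le\rho^{-c_i}\text{ for all }i\}.$$

Step 2 gives $\operatorname{vol}W\doteq\rho^{-J(c)}$.

On $W$ we have $\alpha\ge\omega$, and the density of the vector $g$ in (1) is at least a constant times $\rho^{\bar\gamma}$. Hence $\Pr\{\alpha\ge\omega\}\ \dot\ge\ \rho^{\bar\gamma-J(c)}$.

Conversely, let $L=\ln\rho\ge1$. Outside an event of probability at most $Ee^{-L^2}$, all $|h_e|\le L$. If in addition $\alpha\ge\omega$, then $g/(\kappa L)\in W$, by homogeneity and the choice of $\kappa$. The density of $g$ never exceeds $\rho^{\bar\gamma}$, so

$$\Pr\{\alpha\ge\omega\}\le Ee^{-L^2}+\rho^{\bar\gamma}(\kappa L)^{2E}\operatorname{vol}W.$$

The two bounds have the same exponent, $J(c)-\bar\gamma=F(\omega^+)$. ∎

## Appendix C. Proof of Lemma 3

**Part 1.** The first inequality is immediate from (11). Let $\omega$ attain $d_G(r')$, put $\epsilon=1-r/r'$, and set $\omega'_\Delta=\omega_\Delta+\epsilon|\Delta|$. Then $G(\omega')\le r$ by (10), and $F(\omega')\le F(\omega)+\epsilon E$ by (8).

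**Part 2.** If $\omega$ attains $d_G(r)$, then $\alpha\ge\omega$ implies $G(\alpha)\le r$. Apply Theorem 1.

**Part 3.** The lower bound on the expectation follows from part 2. For the upper bound, note first that

$$F(\omega)+\Lambda(G(\omega)-r)^+\ge d_G(r)\qquad\text{for all }\omega\ge0. \tag{16}$$

This is clear if $G(\omega)\le r$. If $r'=G(\omega)>r$, part 1 gives $F(\omega)\ge d_G(r')\ge d_G(r)-\Lambda(r'-r)$.

Fix $\delta>0$. By the Gaussian tail bound, the probability that some $\alpha_\Delta$ is below $-\delta$ decays faster than every power of $\rho$. Outside this event, round $\alpha\wedge K$ down to the grid $\delta\mathbb Z^{\mathcal M}$. The result $\omega$ takes finitely many values.

By Theorem 1, a given value has probability $\dot\le\ \rho^{-F(\omega^+)}$. When it occurs, $G(\alpha)\ge G(\omega^+)-\delta$. By (16), its contribution to the expectation is $\dot\le\ \rho^{-d_G(r)+\Lambda\delta}$. Sum over the values and let $\delta\to0$. ∎

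## Appendix D. Proof of Lemma 4

The proof is a change of measure. Fix $H$. By Markov's inequality, the total energy of all nodes exceeds $4(N+1)T\rho$ with probability at most $1/4$. Let $\mathcal E$ be the complementary event.

Fix a state sequence $\mathbf s=(s_t)$ and a cut sequence that minimizes the sum in (4) for $\mathbf s$ at $\omega=\alpha$. Write $H_t=H_{\Omega_t,\Omega_{t+1},s_t}$, and let $x_t$ be the input to this matrix in slot $t$.

Let $P_{\mathbf s}$ be the joint law of the message and all observations when the states are forced to equal $\mathbf s$. The encoders are extended arbitrarily to histories on which they would have chosen other states. On the event that the code itself chooses $\mathbf s$, the true law and $P_{\mathbf s}$ coincide.

Define a second law $Q$ by making one change. In slot $t$, at the listening nodes that index the rows of $H_t$, replace the term $H_tx_t+Z_t$ by an independent $\mathcal{CN}(0,\Sigma_t)$ vector, where $\Sigma_t=I+\rho H_tH_t^\dagger$. Signals from relays outside $\Omega_t$ are added as before.

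Under $Q$, the observations up to slot $t$ of $D$ and of the relays outside $\Omega_{t+1}$ are functions of the replacement vectors alone. This follows by induction on $t$, because the cuts are nested. The decision is therefore independent of the message, and

$$Q\{\text{correct}\}\le\rho^{-rT}.$$

With $U_t=H_tx_t+Z_t$, the likelihood ratio is

$$\frac{dP_{\mathbf s}}{dQ}=\prod_t\det\Sigma_t\cdot\exp\big(U_t^\dagger\Sigma_t^{-1}U_t-\|Z_t\|^2\big).$$

For $B=[\sqrt\rho H_t\ \ I]$, the matrix $B^\dagger\Sigma_t^{-1}B$ is an orthogonal projection. Hence $U_t^\dagger\Sigma_t^{-1}U_t\le\|x_t\|^2/\rho+\|Z_t\|^2$. By (2), the likelihood ratio on $\mathcal E$ is at most

$$2^{KT}e^{4(N+1)T}\rho^{TC_T(\alpha)}.$$

Multiplying by $\rho^{-rT}$ bounds the probability that $\mathcal E$ occurs, the code chooses $\mathbf s$, and decoding is correct. Summing over the $2^{NT}$ state sequences completes the proof. ∎

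## Appendix E. Proof of Lemma 5

Fix $H$ and its schedule, and put $L=\ln\rho$. Let $[\cdot]$ denote rounding. Let $\Xi$ be the set of arrays that have one Gaussian integer of modulus at most $L+2$ for each antenna and slot. Then $|\Xi|\le(2L+5)^{2KT}$.

For a message $i$ and an array $\xi\in\Xi$, define the *run* $(i,\xi)$ recursively. All nodes use their encoding maps. The rounded observation of a listening node is the rounding of its noiseless received signal, plus the corresponding entries of $\xi$. The decoder outputs the unique message, if there is one, that has a run reproducing the rounded observations of $D$.

Except with probability at most $KTe^{-L^2}$, all noise entries have modulus at most $L$. The true evolution is then one of the runs of the transmitted message $i$. An error requires two runs $(i,\xi)$ and $(i',\xi')$, with $i'\ne i$, that agree at $D$. We bound the probability of this agreement over the random maps, for fixed $i,i',\xi,\xi'$.

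Let $\Omega_t$ be the set of relays whose histories before slot $t$ differ between the two runs. These sets are nested and $\Omega_1=\emptyset$, so there are at most $(T+1)^N$ possible sequences. Fix one, and write $H_t=H_{\Omega_t,\Omega_{t+1},s_t}$.

Condition on the maps for slots before $t$, and suppose they produce the prescribed sets $\Omega_1,\dots,\Omega_t$. In slot $t$, relays outside $\Omega_t$ send the same vectors in both runs. The source and the transmitting relays in $\Omega_t$ send independent vectors in the two runs, which we stack as $x$ and $x'$.

The two runs must agree in slot $t$ at $D$ and at the listening relays outside $\Omega_{t+1}$. For scalars, $[a]+\xi=[a']+\xi'$ implies $|a-a'|\le2L+6$. So agreement requires

$$\|H_t(x-x')\|\le R,\qquad R=\sqrt K(2L+6).$$

Since also $\|x-x'\|^2\le4\rho$, the vector $x$ must lie in the ellipsoid

$$(x-x')^\dagger\big(\rho^{-1}I+H_t^\dagger H_t\big)(x-x')\le4+R^2.$$

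Let $k\le K$ be the dimension of $x$. Dividing the volume of this ellipsoid by that of the polydisc on which $x$ is uniform bounds the conditional probability by

$$\frac{(K(4+R^2))^k}{k!\,\det(I+\rho H_t^\dagger H_t)}\le\big(K(4+R^2)\big)^K\rho^{-f_{\Omega_t,\Omega_{t+1},s_t}(\alpha)}.$$

Multiply these bounds over $t$. By the choice of schedule, the exponents sum to at least $TC_T(\alpha)$. A union bound over $i'$, $\xi$, $\xi'$ and the cut sequence gives

$$|\Xi|^2(T+1)^N\big(K(4+R^2)\big)^{KT}\rho^{-T(C_T(\alpha)-r)}.$$

The prefactor is bounded by a polynomial in $L$. Since a probability is also at most $1$, the lemma follows. ∎

## Appendix F. Proof of Theorem 5

Keep $J$, $\gamma$ and $\bar\gamma$ from Appendix B. Let $\mathcal F$ be the family of index sets $\sigma$ with $\bigcap_{j\in\sigma}\Gamma_j\ne\emptyset$, including $\sigma=\emptyset$. For a vector $\nu=(\nu_j)\ge0$, put

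$$a(\nu)=\sum_ja_j\nu_j,\qquad b_i(\nu)=\sum_jb_{ji}\nu_j.$$

**Step 1: A second formula for $J$.** We claim that, for $c\ge0$,

$$J(c)=\min\{a(\nu):\ \nu\ge0,\ \operatorname{supp}\nu\in\mathcal F,\ b(\nu)\ge c\}. \tag{17}$$

For feasible $\nu$ and $w\in\mathcal P$, (7) gives $\langle w,c\rangle\le a(\nu)$. So $J(c)$ is at most the right side.

For the converse, cover the preimage under $\pi$ of the closed unit polydisc by finitely many relatively compact charts of the form (6). Let $J_\sigma(c)$ be the supremum of $\langle w,c\rangle$ over those $w\ge0$ that satisfy the constraints in (7) for $j\in\sigma$ only.

In a chart with index set $\sigma$, the pullback of (5) is integrable whenever these constraints hold strictly. By Markov's inequality, the contribution of this chart to the volume of $\{|P_i|^2\le\rho^{-c_i}\text{ for all }i\}$ decays with exponent at least $J_\sigma(c)$. The total volume has exponent $J(c)$, by Appendix B. Hence $J_\sigma(c)\le J(c)$ for some $\sigma\in\mathcal F$. Linear programming duality gives $\nu\ge0$ supported in $\sigma$ with $b(\nu)\ge c$ and $a(\nu)=J_\sigma(c)$. This proves (17).

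**Step 2: Counting over $\mathbb F_q$.** We follow Denef's computation [25]. The resolution, the hypersurfaces $\Gamma_j$ and a finite cover by charts (6) are defined over some number field $\mathbb K$. Enlarge $\mathbb K$ so that, for each $\sigma\in\mathcal F$, some $\mathbb K$-point lies on exactly the $\Gamma_j$ with $j\in\sigma$.

These data involve finitely many equations. They retain their properties, and the same family $\mathcal F$, after reduction modulo any prime of $\mathbb K$ of sufficiently large characteristic $p$. Put $m=[\mathbb K:\mathbb Q]!$, so that $\mathbb F_q$ contains the residue field.

Let $g$ be Haar distributed on $\mathbb F_q[[z]]^E$, and let $\operatorname{ord}$ denote the order of vanishing in $z$. Almost surely $\prod_iP_i(g)\ne0$. By properness, $g$ then has a unique lift to $\mathcal X$ over $\mathbb F_q[[z]]$. Let $\nu_j$ be the order of a local equation of $\Gamma_j$ on this lift. Then $\operatorname{supp}\nu\in\mathcal F$, and $\operatorname{ord}P_i(g)=b_i(\nu)$.

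By Hensel's lemma, local coordinates identify the lifts that reduce to a given $\mathbb F_q$-point with $(z\mathbb F_q[[z]])^E$. By (6) and the change of variables formula, each integer vector $\nu\ge0$ with support $\sigma\in\mathcal F$ has probability

$$n_\sigma\,q^{-E}(q-1)^{|\sigma|}q^{-a(\nu)}. \tag{18}$$

Here $n_\sigma\ge1$ is the number of $\mathbb F_q$-points that lie on exactly the $\Gamma_j$ with $j\in\sigma$.

**Step 3: The outage exponent.** The deterministic channel is obtained by conditioning on $\operatorname{ord}g_e\ge\gamma_e\ell$ for all $e$ and then reducing modulo $z^\ell$. The conditioning event has probability $q^{-\ell\bar\gamma+O(1)}$.

Suppose a matrix over $\mathbb F_q[[z]]$ has Smith exponents $k_1\le k_2\le\cdots$. Its reduction modulo $z^\ell$ has $\mathbb F_q$-rank

$$\sum_i(\ell-k_i)^+=\max_{j\ge0}\,(j\ell-k_1-\dots-k_j).$$

The sum $k_1+\dots+k_j$ is the least order of a $j\times j$ minor. Consequently $C_\ell^{\rm det}=C\big((b_\Delta(\nu)/\ell)_\Delta\big)$.

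Let $A_\ell$ be the least value of $a(\nu)$ among integer vectors $\nu\ge0$ with support in $\mathcal F$ that satisfy both the conditioning and $C_\ell^{\rm det}\le r$. By (17) and (12),

$$A_\ell\ge\ell\,(d^*(r)+\bar\gamma).$$

Conversely, let $\omega$ attain (12), and let $\nu$ attain (17) for $c=(\gamma,\omega)$. The integer vector $\lceil\ell\nu\rceil$ has the same support as $\nu$. It satisfies both conditions, because $b_{ji}\ge0$ and $C$ is nonincreasing. Thus

$$A_\ell\le\ell\,(d^*(r)+\bar\gamma)+\sum_ja_j.$$

Since all $a_j\ge1$, the number of integer vectors $\nu\ge0$ with $a(\nu)=k$ grows at most polynomially in $k$. Summing (18) and dividing by the probability of the conditioning event gives

$$-\log_q\Pr\{C_\ell^{\rm det}\le r\}=A_\ell-\ell\bar\gamma+O(\log\ell)=\ell\,d^*(r)+O(\log\ell).\qquad∎$$
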